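\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[Dimension-free and sharp Harnack inequalities]{Dimension-free and sharp Harnack inequalities for SDEs driven by cylindrical $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a two-point maximum principle, we prove dimension-free Harnack and log-Harnack inequalities for SDEs driven by cylindrical $\alpha$-stable processes, for every $\alpha\in(0,2)$. The drift need only be one-sided H\"older of order $\beta>1-\alpha$. We also prove the Harnack inequality without a power. For monotone drifts we find the order of its best constant, uniformly in the distance and in the dimension $d\ge2$. At large distance $R$ this constant is not polynomial: it is $\exp\{(\alpha/\log\frac d{d-1}+o(1))\log^2R\}$. A counterexample shows that the threshold $1-\alpha$ cannot be lowered, even for Osgood drifts.
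\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$. We study the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dif X_t=b(X_t)\dif t+\dif L_t,\qquad X_0=x,
\end{equation}
where $b$ is continuous and, for a continuous non-increasing $K:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{H}
\langle b(x)-b(y),x-y\rangle\le K(|x-y|)\,|x-y|^2,\qquad x\ne y.
\end{equation}
A non-explosive weak solution $X_t(x)$ then exists, and we assume throughout that it is unique in law. This is automatic if $K$ is bounded or $b$ is locally Lipschitz. It also holds for non-degenerate symmetric $\alpha$-stable noise and bounded $\beta$-H\"older drift with $\alpha+\beta>1$; see \cite{CZZ}. Put $P_tf(x):=\mE f(X_t(x))$. All test functions $f$ are bounded, measurable and non-negative, and they are strictly positive when $\log f$ appears.

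The dimension-free Harnack inequality goes back to F.-Y. Wang \cite{Wa1}; its applications are described in \cite{Wa2}. For rotationally invariant stable noise, subordination gives a dimension-free log-Harnack inequality for all $\alpha$, and the inequality with power for $\alpha>1$ \cite{GRW,WW}. S. Chen and J. Wang \cite{CW} recently treated this noise for all $\alpha$ and constant $K$ by shifting a single jump. Their inequality with power $p>1$ has a constant of order $(1+|x-y|)^{d+\alpha}$, with a prefactor that depends on $d$ and blows up as $p\downarrow1$.

Our main concern is the \emph{cylindrical} case, in which the coordinates $L^j$ are independent symmetric stable processes with L\'evy densities $|u|^{-1-\alpha_j}$, $\alpha_j\in(0,2)$. Here $\nu$ lives on the axes, and one jump cannot bring two solutions together. The closest work is that of L. Wang and X. Zhang \cite{WZ}. They consider $L_t=(W^1_{S_1(t)},\dots,W^d_{S_d(t)})$, where $W$ is a Brownian motion and $S$ is an independent $d$-dimensional subordinator, and they assume
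\begin{equation}\label{WZ}
(x_j-y_j)(b_j(x)-b_j(y))\le|x_j-y_j|\,\rho(\|x-y\|_1),\qquad j=1,\dots,d.
\end{equation}
Here $\rho$ is an \emph{Osgood modulus}: it is continuous, positive, non-decreasing, of at most linear growth, and $\int_{0+}\dif r/\rho(r)=\infty$. The constants in \cite[Theorem 1.1]{WZ} depend on $d$. In the cylindrical case, the constant in the inequality with power is finite at all distances only if every $\alpha_j>1$. The anisotropic bounds of \cite{DS} also depend on $d$. Gradient estimates in the supremum norm, for H\"older drifts with $\alpha+\beta>1$, are proved in \cite{CHZ}.

For cylindrical noise set $\alpha:=\min_j\alpha_j$ and
\[
\lambda_t(r):=\max_j\Big(\frac{32}{\alpha t}+32K(r)\Big)^{1/\alpha_j}.
\]
We write $\lambda_t$ when $K$ is constant. The first main result is the following.

\begin{theorem}\label{T1}
Let $L$ be cylindrical and assume \eqref{H}. For all $t>0$, $x,y\in\R^d$ and $p>1$:
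\begin{enumerate}[(i)]
\item $\displaystyle P_t\log f(y)\le\log P_tf(x)+32\int_0^{|x-y|}r\lambda_t(r)^2\dif r$;
\item $\displaystyle (P_tf(y))^p\le P_tf^p(x)\exp\Big\{\frac{32p}{p-1}\int_0^{|x-y|}r\lambda_t(r)^2\dif r\Big\}$;
\item $\displaystyle P_tf(y)\le P_tf(x)\exp\Big\{8\sqrt d\int_0^{|x-y|}\lambda_t(r)\dif r\Big\}$.
\end{enumerate}
\end{theorem}

The constants in (i) and (ii) do not involve $d$. For constant $K$ the exponent in (ii) is $16\frac p{p-1}\lambda_t^2|x-y|^2$, which has the same form as for Brownian motion. For $K(r)=Cr^{\beta-1}$ the integrals are finite exactly when $\beta>1-\alpha$. Condition \eqref{WZ} with a linear $\rho$ implies \eqref{H} with constant $K$. With any Osgood modulus it implies \eqref{H} with $K(r)=C(1+1/r)$, for which the integrals are finite when $\alpha>1$.

When $b=0$, the best constant in (iii) grows polynomially in $|x-y|$. One might expect the same for all monotone drifts. This is true for rotationally invariant noise but false for cylindrical noise, and we can give the exact rate. Let
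\[
\omega(s):=\log^2(\e+s)-1.
\]
For cylindrical noise with all $\alpha_j=\alpha$, let $\cH_d(R)$ be the smallest number such that
\[
P_1f(y)\le\e^{\cH_d(R)}P_1f(x)
\]
for all $f$, all $|x-y|\le R$, and all continuous $b$ satisfying \eqref{H} with $K=0$.

\begin{theorem}\label{T2}
Assume \eqref{H} with constant $K$.
\begin{enumerate}[(i)]
\item If $L$ is cylindrical with all $\alpha_j=\alpha$, then
\[
P_tf(y)\le P_tf(x)\exp\big\{128\,d\,\omega\big(\lambda_t|x-y|/\sqrt d\,\big)\big\}.
\]
\item There is $C=C(\alpha)$ such that for all $d\ge2$ and $R>0$,
\[
C^{-1}d\,\omega(R/\sqrt d)\le\cH_d(R)\le C\,d\,\omega(R/\sqrt d).
\]
Moreover, for each $d\ge2$,
\[
\lim_{R\to\infty}\frac{\cH_d(R)}{\log^2R}=\frac{\alpha}{\log\frac d{d-1}}.
\]
The lower bounds hold already for drifts $b=-\nabla V$ with $V$ convex and $\nabla V$ Lipschitz.
\item If $L$ is rotationally invariant, with $\nu(\dif w)=|w|^{-d-\alpha}\dif w$, then
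\[
P_tf(y)\le\big(1+C_{d,\alpha}(K+1/t)^{1/\alpha}|x-y|\big)^{d+\alpha}P_tf(x).
\]
\end{enumerate}
\end{theorem}

Part (iii) extends the polynomial bound of \cite{CW} to $p=1$, for $K\ge0$. The next result shows that the range of $\beta$ in Theorem \ref{T1} cannot be enlarged, except possibly by its endpoint.

\begin{theorem}\label{T3}
Let $L$ be cylindrical with all $\alpha_j=\alpha<1$. Let $0<\beta<1-\alpha$ and $d>8+9\alpha/(1-\alpha-\beta)$. There are a bounded smooth drift $b$ and an Osgood modulus $\rho$ with
\[
|b(x)-b(y)|\le\rho(|x-y|)\le C|x-y|^\beta,
\]
together with points $x_k,y_k$ and Borel sets $A_k$, such that
\[
|x_k-y_k|\to0,\qquad P_11_{A_k}(x_k)\to0,\qquad P_11_{A_k}(y_k)\to1.
\]
In particular, no Harnack or log-Harnack inequality holds at time $1$ with a constant that is bounded on $\{|x-y|\le1\}$.
\end{theorem}

The exponent $1-\alpha$ is known to be critical for uniqueness \cite{TTW} and for continuity estimates with the fractional Laplacian \cite{SVZ}. The new point here is that the Osgood condition does not help.

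\begin{remark}\rm
The drift in Theorem \ref{T3} satisfies \eqref{WZ}. Hence \cite[Theorem 1.1(i)]{WZ}, as stated in the arXiv version, is false in this range. In Lemma 2.3 of that paper the coordinate $Y^j$ is set equal to $X^j$ after the two have met. The resulting process solves the coupled equation only if $b_j(X)=b_j(Y)$ from then on. No result of \cite{WZ} is used below.
\end{remark}

The dimension-free bounds extend to more general noise. Let $\Phi$ be an increasing homeomorphism of $[0,\infty)$ with $\int_1^\infty\frac{\dif\lambda}{\lambda\Phi(\lambda)}<\infty$. Define $\Lambda$, $\sigma$ and $I_t$ by
\[
\int_{\Lambda(t)}^\infty\frac{\dif\lambda}{\lambda\Phi(\lambda)}=\frac t{32},\qquad \sigma(r):=\Phi^{-1}(32K(r)),
\]
\[
I_t(r):=16\int_0^rs\big(\Lambda(t)^2+\sigma(s)^2\big)\dif s.
\]

\begin{theorem}\label{T4}
Assume \eqref{H} and one of the following conditions.
\begin{enumerate}[(a)]
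\item There is a measure $\mu$ on the unit sphere such that $\int\langle z,\theta\rangle_+^2\mu(\dif\theta)\ge|z|^2$ for all $z$, and for all Borel sets $A$,
\[
\nu(A)\ge\int\!\!\int_0^\infty1_A(u\theta)\,\Phi(1/u)\frac{\dif u}u\,\mu(\dif\theta).
\]
\item $L_t=(W^1_{S_1(t)},\dots,W^d_{S_d(t)})$, where the $S_j$ may be dependent, and the L\'evy measure $\nu_S$ of $S$ satisfies $\int(1-\e^{-\lambda^2u_j})\nu_S(\dif u)\ge\Phi(\lambda)$ for all $j$ and $\lambda>0$.
\end{enumerate}
Then $P_t\log f(y)\le\log P_tf(x)+I_t(|x-y|)$. Under (a) we also have, for $p>1$,
\[
(P_tf(y))^p\le P_tf^p(x)\exp\big\{\tfrac p{p-1}I_t(|x-y|)\big\}.
\]
\end{theorem}

Condition (a) covers every non-degenerate symmetric stable process, whatever its spectral measure. Theorem \ref{T1} also yields gradient estimates. Write $|\nabla g|(x):=\limsup_{y\to x}|g(y)-g(x)|/|y-x|$.

\begin{corollary}
Let $L$ be cylindrical, let $K$ be constant, and let $\inf f>0$. Put $\operatorname{Ent}_tf:=P_t(f\log f)-P_tf\log P_tf$. Then
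\[
|\nabla\log P_tf|\le8\sqrt d\,\lambda_t,\qquad|\nabla P_tf|^2\le64\lambda_t^2\,P_tf\cdot\operatorname{Ent}_tf.
\]
\end{corollary}

\begin{proof}
Theorem \ref{T1}(iii) gives the first bound, and also the continuity of $\operatorname{Ent}_tf$. Part (ii) with $p=1+\delta|x-y|$ gives, uniformly in $x$,
\[
\log\frac{P_tf(y)}{P_tf(x)}\le|x-y|\Big(\delta\frac{\operatorname{Ent}_tf(x)}{P_tf(x)}+\frac{16\lambda_t^2}\delta\Big)+O(|x-y|^2).
\]
Use this and the same bound with $x,y$ exchanged, let $y\to x$, and minimize over $\delta>0$.
\end{proof}

\begin{remark}\rm
The factor $\frac p{p-1}|x-y|^2$ is optimal among dimension-free bounds. Take $b=0$, all $\alpha_j=\alpha$, $y=Rd^{-1/2}(1,\dots,1)$ and $f(w)=\exp\{\tau d^{-1/2}\sum_j\sin w_j\}$. Put $A=\mE\cos L_1^1>0$ and $B=\mE\sin^2L^1_1$. As $d\to\infty$,
\[
p\log P_1f(y)-\log P_1f^p(0)\to p\tau RA-p(p-1)\tau^2B/2.
\]
The maximum over $\tau$ is $\frac p{p-1}R^2A^2/(2B)$.

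We do not settle the endpoint $\beta=1-\alpha$, general Osgood drifts at $\alpha=1$, or the low-dimensional cases of Theorem \ref{T3}. Theorem \ref{T4}(b) uses only the jumps of $S$, and it excludes very slow clocks such as gamma subordinators.
\end{remark}

Our proofs use the doubling of variables of Ishii and Lions \cite{IL}, applied to the ratio of two semigroup values. The comparison of a jump with a shifted jump is borrowed from the refined basic coupling \cite{LW}; see also \cite{CW}. The main step, Lemma \ref{ray}, iterates such shifts along a ray. Section 2 proves the inequalities, and Section 3 proves the lower bounds and Theorem \ref{T3}.

\section{Proof of the Harnack inequalities}

For $p\in[1,\infty)$ put $\ell_p(a):=p(a^{1/p}-1)$, and put $\ell_\infty(a):=\log a$. These functions are increasing and concave, and $\ell_p(a)\le a-1$. Each inequality to be proved has the form
\begin{equation}\label{goal}
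\ell_p^{-1}\big(P_t\ell_p(f)(y)\big)\le\e^{\psi(t,|x-y|)}P_tf(x).
\end{equation}
Indeed, the left side is $(P_tf^{1/p}(y))^p$ for $p<\infty$, and $\exp P_t\log f(y)$ for $p=\infty$. It suffices to treat $f\ge1$: in general, apply the result to $1+f/\delta$, use homogeneity, and let $\delta\downarrow0$.

\subsection{A comparison principle}

Let $\Psi:[0,\infty)\to[0,\infty)$ and $z\ne0$. Call a pair $(a,g)$ of bounded, continuous, positive functions on $\R^d$ \emph{admissible} for $(\Psi,z)$ if $a(0)=g(0)=1$ and
\begin{equation}\label{adm}
a(w')\le\exp\{\Psi(|z+w'-w|)-\Psi(|z|)\}\,g(w),\qquad w,w'\in\R^d.
\end{equation}
Taking $w=w'$ shows that
\[
E:=g-a\ge0,\qquad D:=g-1-\ell_p(a)\ge E.
\]
Let $\cG_p(\Psi,z)$ be the infimum of $\int D\,\dif\nu$ over all admissible pairs.

\begin{lemma}\label{comp}
Let $\psi\ge0$ be continuous on $(0,\infty)\times[0,\infty)$, of class $C^1$ on $(0,\infty)^2$, non-increasing in $t$ and non-decreasing in $r$. Suppose that $\psi(t,r)\to\infty$ as $r\to\infty$ for each $t$, and as $t\downarrow0$ for each $r>0$. If
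\begin{equation}\label{super}
\partial_t\psi(t,r)-rK(r)\partial_r\psi(t,r)+\cG_p(\psi(t,\cdot),z)\ge0
\end{equation}
for all $t>0$ and $r=|z|>0$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $b$ is locally Lipschitz and that $f\ge1$ is continuous. By \eqref{H}, $\langle b(x),x\rangle\le C(1+|x|^2)$, so solutions do not explode. They depend continuously on the starting point, locally uniformly in time. Fix a continuous $\chi:\R^d\to[0,1]$ with compact support. Define $H$ and $A$ by
\[
H(t,x):=P_tf(x),\qquad\ell_p(A(t,y))=\mE\Big[\ell_p\big(f(X_t(y))\big)\inf_{s\le t}\chi(X_s(y))\Big].
\]
Since $L$ has no fixed jump times, $A$ and $H$ are continuous on $[0,\infty)\times\R^d$. By Jensen's inequality, $1\le A\le H\le\|f\|_\infty$. Also $A(t,y)=1$ for $y\notin\operatorname{supp}\chi$.

Fix $T,\eps>0$. We claim that
\[
\Theta(t,x,y):=\log A(t,y)-\log H(t,x)-\psi(t,|y-x|)-\eps t\le0
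\]
on $(0,T]\times\R^{2d}$. Suppose not, and take a maximizing sequence $(t_n,x_n,y_n)$ on which $\Theta>0$. Then $y_n\in\operatorname{supp}\chi$ and $\psi(t_n,|y_n-x_n|)\le\log\|f\|_\infty$. So a subsequence converges to some $(t,x,y)$. We have $x\ne y$ because $A\le H$. It follows that $t>0$, because $\psi$ blows up at $t=0$. Thus $\Theta$ attains its maximum at $(t,x,y)$.

Put $z=y-x$ and $r=|z|$. By maximality, the functions
\[
a(w):=\frac{A(t,y+w)}{A(t,y)},\qquad g(w):=\frac{H(t,x+w)}{H(t,x)}
\]
form an admissible pair for $(\psi(t,\cdot),z)$. For small $h>0$, drive both solutions by the same $L$ and set
\[
a_h:=\frac{A(t-h,X_h(y))}{A(t,y)},\qquad g_h:=\frac{H(t-h,X_h(x))}{H(t,x)}.
\]
The Markov property gives $\mE g_h=1$ and $\mE\ell_p(A(t-h,X_h(y)))\ge\ell_p(A(t,y))$. Since $\ell_p(ca)=c^{1/p}\ell_p(a)+\ell_p(c)$, the latter means that $\mE\ell_p(a_h)\ge0$.

The difference $X_s(y)-X_s(x)$ is absolutely continuous in $s$. By \eqref{H}, its norm at time $h$ is at most a deterministic number $r_h=r+hrK(r)+o(h)$. Maximality therefore gives $a_h\le\e^{\Delta_h}g_h$, where
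\[
\Delta_h:=\psi(t-h,r_h)-\psi(t,r)-\eps h.
\]
Hence $D_h:=\e^{\Delta_h}g_h-1-\ell_p(a_h)$ satisfies
\begin{equation}\label{Dh}
D_h\ge0,\qquad\mE D_h\le\e^{\Delta_h}-1=h\big(-\partial_t\psi+rK(r)\partial_r\psi-\eps\big)+o(h).
\end{equation}

Fix $\delta>0$ and put $m=\nu(|w|>\delta)$. With probability $hm\e^{-hm}$, the process $L$ has exactly one jump of size $>\delta$ in $[0,h]$. Given this event, the jump $w$ has law $m^{-1}\nu|_{\{|w|>\delta\}}$. It occurs at time $hU$ with $U$ uniform on $[0,1]$, and $w$, $U$ and the rest of $L$ are independent. In this representation, $(X_h(x),X_h(y))\to(x+w,y+w)$ almost surely as $h\downarrow0$. Fatou's lemma yields
\[
\liminf_{h\downarrow0}h^{-1}\mE D_h\ge\int_{|w|>\delta}D\,\dif\nu.
\]
Letting $\delta\downarrow0$, we find that \eqref{Dh} contradicts \eqref{super}. This proves the claim. Now let $\eps\downarrow0$ and $\chi\uparrow1$ to obtain \eqref{goal}.

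\emph{Step 2.} For continuous $b$, let $b_n$ be its mollifications. They satisfy \eqref{H} with the same $K$ and converge to $b$ locally uniformly. Also $\langle b_n(x),x\rangle\le C(1+|x|^2)$ uniformly in $n$. After truncating the large jumps, It\^o's formula shows that the corresponding solutions have $\sup_{s\le t}|X^n_s|$ bounded in probability, uniformly in $n$. Thus the processes $X^n-L$ are tight in $C([0,t];\R^d)$, and every limit point of $(X^n-L,L)$ gives a weak solution of \eqref{SDE}. By uniqueness, $X^n_t\to X_t$ in law, so \eqref{goal} holds for continuous $f$.

Finally, approximate a measurable $f\ge1$ by continuous functions with values in $[1,\|f\|_\infty]$, in $L^1$ of the sum of the laws of $X_t(x)$ and $X_t(y)$.
\end{proof}

\subsection{Estimates along a ray}

From now on $\Psi$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and $\Psi'(r)/r$ is positive and non-increasing. Fix $z\ne0$ and put
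\[
r:=|z|,\qquad c:=\frac{\Psi'(r)}{2r}.
\]
The function $s\mapsto\Psi(\sqrt s)$ is concave, so
\begin{equation}\label{conc}
\Psi(\varrho)-\Psi(r)\le-c(r^2-\varrho^2),\qquad\varrho\ge0.
\end{equation}

\begin{lemma}\label{ray}
Let $(a,g)$ be admissible, and let $\theta$ be a unit vector with $\varphi:=\langle z,\theta\rangle>0$. Write $a(u),g(u),E(u),D(u)$ for the values at $u\theta$. Let $\alpha\in(0,2)$.
\begin{enumerate}[(a)]
\item We have $\displaystyle\int_0^\infty E(u)u^{-1-\alpha}\dif u\ge\tfrac12c\varphi^2(c\varphi)^\alpha$.
\item Let $\eta\in(0,1)$ and $m:=\Psi(r)-\Psi\big(\sqrt{r^2-(1-\eta^2)\varphi^2}\big)$. If $m\ge3$, then
\[
\int_0^\infty E(u)u^{-1-\alpha}\dif u\ge\eta\varphi^{-\alpha}\e^m.
\]
\item Let $p\in(1,\infty]$ and $1/p+1/q=1$, and define $\lambda>0$ by $c=8q\lambda^2$. Then
\[
\int_0^{1/\lambda}D(u)\frac{\dif u}u\ge\tfrac18c\varphi^2.
\]
\end{enumerate}
\end{lemma}

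\begin{proof}
Put $k=c\varphi$. For $0\le s\le\varphi$ we have $r^2-|z-s\theta|^2=\varphi^2-(\varphi-s)^2\ge s\varphi$. By \eqref{adm} and \eqref{conc},
\begin{equation}\label{step}
a(u)\le\e^{-ks}g(u+s)=\e^{-ks}\big(a(u+s)+E(u+s)\big).
\end{equation}
Hence, if $0=u_0<u_1<\dots<u_N$ and all gaps are at most $\varphi$,
\begin{equation}\label{chain}
1\le\e^{-ku_N}a(u_N)+\sum_{i=1}^N\e^{-ku_i}E(u_i).
\end{equation}

(a) Take $u_i=s+(i-1)\varphi$ and let $N\to\infty$, using that $a$ is bounded. Integration over $s\in(0,\varphi]$ gives $\varphi\le\int_0^\infty\e^{-ku}E(u)\dif u$. It remains to use $\e^{-v}\le2v^{-1-\alpha}$ for $v>0$.

(b) For $s\in[(1-\eta)\varphi,\varphi]$, \eqref{adm} gives $a(u)\le\e^{-m}g(u+s)$. Iterating with one step of length $s$ and then steps of length $\varphi$, we get $1\le\sum_{i\ge1}\e^{-im}E(s+(i-1)\varphi)$. Integration over $s$ yields
\[
\eta\varphi\le\sum_{i\ge1}\e^{-im}(i\varphi)^{1+\alpha}\int_{(i-1)\varphi}^{i\varphi}E(u)u^{-1-\alpha}\dif u.
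\]
The claim follows, since $i^3\e^{-im}\le\e^{-m}$ when $m\ge3$.

(c) Let $J(s):=s-1-\ell_p(s)\ge0$. Then $D=E+J(a)$ and $D\ge J(g)$. For $v\ge0$,
\[
J(\e^v)=\sum_{n\ge2}(1-p^{1-n})\frac{v^n}{n!}\ge\frac{v^2}{2q}.
\]
Put $R=1/\lambda$, so that $k^2R^2/q=8c\varphi^2$. Denote the integral in (c) by $I$.

If $\varphi\ge R$, then \eqref{step} with $u=0$ gives $g(v)\ge\e^{kv}$ for $v\le R$. Hence $I\ge k^2R^2/(4q)=2c\varphi^2$.

Suppose that $\varphi<R$, and let $B:=\{v\in(0,R]:a(v)<\e^{kv/2}\}$. If $|B|\le R/2$, then
\[
I\ge\int_{(0,R]\setminus B}\frac{k^2v}{8q}\dif v\ge\frac{k^2R^2}{64q}=\frac{c\varphi^2}8.
\]
Now let $|B|>R/2$. For $v\in B$, apply \eqref{chain} to the set $U_v$ of positive numbers among $v,v-\varphi,v-2\varphi,\dots$. This gives
\[
\sum_{u\in U_v}\e^{-ku}E(u)\ge1-\e^{-kv/2}\ge\tfrac12(1-\e^{-kv}).
\]
For $u\le v$ we have $ku\e^{-ku}\le1-\e^{-ku}\le1-\e^{-kv}$. Therefore $\sum_{u\in U_v}E(u)/u\ge k/2$. Integrating over $v\in B$, we obtain
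\[
kR/4\le\lceil R/\varphi\rceil I\le2RI/\varphi.
\]
Thus $I\ge k\varphi/8=c\varphi^2/8$.
\end{proof}

\subsection{General $K$}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $p\in(1,\infty]$ in case (a), and $p=\infty$ in case (b). Let $q$ be the conjugate exponent. We may assume that $I_t$ is finite. Take $\psi(t,r)=qI_t(r)$ and $\Psi=\psi(t,\cdot)$. Then $c=8q\lambda^2$ with $\lambda^2=\Lambda(t)^2+\sigma(r)^2$. We claim that
\begin{equation}\label{gain}
\cG_p(\Psi,z)\ge\tfrac18cr^2\Phi(\lambda)=\tfrac1{16}r\,\partial_r\psi\,\Phi(\lambda).
\end{equation}
In case (a) this follows by integrating Lemma \ref{ray}(c) against $\mu$, since $\Phi(1/u)\ge\Phi(\lambda)$ for $u\le1/\lambda$.

In case (b), $\nu=\int\gamma_u\,\nu_S(\dif u)$ on $\R^d\setminus\{0\}$, where $\gamma_u$ is the centered Gaussian law with covariance $\operatorname{diag}(u)$. Note that $D(0)=0$. Fix $u$ and set $h_j=2cu_jz_j/(1+2cu_j)$. By \eqref{adm} and \eqref{conc},
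\[
\log a(w)\le\log g(w+h)-c(|z|^2-|z-h|^2).
\]
The entropy inequality for a Gaussian shift gives, with $0/0=0$,
\[
\int\log g(w+h)\,\gamma_u(\dif w)\le\log\int g\,\dif\gamma_u+\sum_j\frac{h_j^2}{2u_j}.
\]
Using $\log s\le s-1$, we get
\[
\int D\,\dif\gamma_u\ge c(|z|^2-|z-h|^2)-\sum_j\frac{h_j^2}{2u_j}=c\sum_jz_j^2\frac{2cu_j}{1+2cu_j}.
\]
The last fraction is at least $\frac12(1-\e^{-\lambda^2u_j})$. Integration against $\nu_S$ proves \eqref{gain}.

Since $\Phi(\lambda)\ge\max\{32K(r),\Phi(\Lambda)\}$, \eqref{gain} implies
\[
\cG_p(\Psi,z)\ge r\,\partial_r\psi\,\big(K(r)+\Phi(\Lambda)/32\big).
\]
On the other hand, $\Lambda'=-\Lambda\Phi(\Lambda)/32$, so
\[
\partial_t\psi=16qr^2\Lambda\Lambda'\ge-r\,\partial_r\psi\,\Phi(\Lambda)/32.
\]
Thus \eqref{super} holds, and Lemma \ref{comp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Condition (a) of Theorem \ref{T4} holds with $\mu=\sum_j(\delta_{e_j}+\delta_{-e_j})$ and $\Phi(\lambda)=\min_j\lambda^{\alpha_j}$. Since $\Phi(s\lambda)\ge s^\alpha\Phi(\lambda)$ for $s\ge1$, we have $\Phi(\Lambda(t))\le32/(\alpha t)$. Hence both $\Lambda(t)$ and $\sigma(r)$ are at most $\lambda_t(r)$. This proves (i) and (ii).

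For (iii), take $p=1$ and $\psi(t,r)=4\sqrt d\int_0^r(\Lambda(t)+\sigma(s))\dif s$, which we may assume is finite. Put $\lambda=\Lambda(t)+\sigma(r)$. Call $j$ \emph{large} if $|z_j|\ge r/(2\sqrt d)$. Then
\begin{equation}\label{large}
\sum_{j\text{ large}}z_j^2\ge\tfrac34r^2,
\end{equation}
and $c|z_j|\ge\lambda$ for each large $j$. Lemma \ref{ray}(a), applied with $\theta=\operatorname{sgn}(z_j)e_j$ and index $\alpha_j$, gives $\cG_1\ge\frac38cr^2\Phi(\lambda)$. So \eqref{gain} holds again. Moreover,
\[
\partial_t\psi=4\sqrt d\,r\Lambda'\ge-r\,\partial_r\psi\,\Phi(\Lambda)/32,
\]
and we conclude as before.
\end{proof}

\subsection{Constant $K$}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
Suppose that $\Psi$ is unbounded and that, for some $\delta>0$,
\begin{equation}\label{stat}
\cG_1(\Psi,z)\ge\delta r\Psi'(r)\qquad\text{for all }z\ne0.
\end{equation}
Put $\lambda(t)=\{(K+\frac1{\alpha t})/\delta\}^{1/\alpha}$ and $\psi(t,r)=\Psi(\lambda(t)r)$. By the scaling of $\nu$,
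\[
\cG_1(\psi(t,\cdot),z)=\lambda^\alpha\cG_1(\Psi,\lambda z)\ge\big(K+\tfrac1{\alpha t}\big)r\,\partial_r\psi.
\]
Also $\partial_t\psi=(\lambda'/\lambda)\,r\,\partial_r\psi\ge-r\,\partial_r\psi/(\alpha t)$. So Lemma \ref{comp} gives
\[
P_tf(y)\le\e^{\Psi(\lambda(t)|x-y|)}P_tf(x).
\]
It remains to check \eqref{stat} for three choices of $\Psi$. Note that $\omega'(s)=2\log(\e+s)/(\e+s)$ is decreasing.

(i) Let $\Psi(r)=128\,d\,\omega(s)$ with $s=r/\sqrt d$. Then $c=64\omega'(s)/s$. Let $j$ be large, so that $\tau:=|z_j|/s\ge1/2$. We show that the ray $\theta=\operatorname{sgn}(z_j)e_j$ contributes at least $\frac38cz_j^2$ to $\int E\,\dif\nu$.

If $s\le1$, then $c|z_j|\ge32\omega'(1)\ge1$, and Lemma \ref{ray}(a) suffices. If $s>1$, use Lemma \ref{ray}(b) with $\eta=1/2$. By \eqref{conc},
\[
m\ge m_0:=\tfrac34cz_j^2=48\tau^2s\omega'(s)\ge24\tau^2\log(\e+s)\ge6.
\]
Also $\alpha\log|z_j|=\alpha\log(\tau s)\le10\tau^2\log(\e+s)\le m_0/2$. So the contribution is at least $\frac12\e^{m_0/2}\ge m_0/2=\frac38cz_j^2$.

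By \eqref{large}, \eqref{stat} holds with $\delta=1/32$, and then $\lambda(t)=\lambda_t$. This proves (i). Since $\omega$ is concave and $\omega(0)=0$, it also proves $\cH_d(R)\le Cd\,\omega(R/\sqrt d)$.

(ii) Fix $d\ge2$ and $\gamma>\alpha/\log\frac d{d-1}$, and let $\Psi=\gamma\omega$. Choose $\eta\in(0,1)$ so small that
\[
\gamma':=-\gamma\log\big(1-(1-\eta^2)/d\big)>\alpha.
\]
Use the ray of the largest coordinate of $z$, for which $r/\sqrt d\le\varphi\le r$. As $r\to\infty$, the number $m$ in Lemma \ref{ray}(b) is at least $(\gamma'+o(1))\log r$. Thus $\cG_1\ge r^{\gamma'-\alpha+o(1)}$, whereas $r\Psi'(r)=O(\log r)$. For bounded $r$, the quantity $c\varphi\ge\Psi'(r)/(2\sqrt d)$ is bounded below, and we use Lemma \ref{ray}(a). So \eqref{stat} holds for some $\delta>0$. It follows that $\limsup_{R\to\infty}\cH_d(R)/\log^2R\le\gamma$.

(iii) Let $\Psi(r)=(d+\alpha)\log(1+r)$. For $r<2$, integrate Lemma \ref{ray}(a) in polar coordinates over $\{\theta:\langle z,\theta\rangle\ge r/2\}$. This gives $\cG_1\ge C_{d,\alpha}^{-1}r$.

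For $r\ge2$, \eqref{adm} gives $1\le(2/(1+r))^{d+\alpha}g(w)$ for $w\in B(z,1)$. It also gives $a(w')\le(1+r)^{-d-\alpha}g(w'+z)$ for all $w'$. By iteration,
\[
1\le2^{d+\alpha}\sum_{i\ge1}(1+r)^{-i(d+\alpha)}E(w+(i-1)z),\qquad w\in B(z,1).
\]
The open balls $B(iz,1)$ are disjoint, and the $i$th is contained in $B(0,(1+r)^i)$. Integration over $w$ gives $|B(0,1)|\le2^{d+\alpha}\int E\,\dif\nu$. Since $r\Psi'(r)\le(d+\alpha)(r\wedge1)$, \eqref{stat} follows.
\end{proof}

\section{Optimality}

In this section $L$ is cylindrical with all $\alpha_j=\alpha$, and $d\ge2$.

\subsection{The lower bounds in Theorem \ref{T2}}

Let $v=d^{-1/2}(1,\dots,1)$ and $\Pi(x):=|x^+|v$, where $x^+$ is the coordinatewise positive part. We construct drifts that apply $\Pi$ almost instantly after each jump. One jump can then reduce the distance to the origin by at most the factor $\sqrt{1-1/d}$.

\begin{lemma}\label{fold}
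There are convex functions $V_n$ with Lipschitz gradients such that the flows $T^n_t$ of $-\nabla V_n$ satisfy $T^n_t(x)\to\Pi(x)$ for all $t>0$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
For an integer $N>\sqrt d$, consider the closed convex cones
\[
C_i:=\big\{(1-\tfrac iN)w+\tfrac iN\langle w,v\rangle v:\ w\in[0,\infty)^d\big\},\qquad0\le i\le N.
\]
They decrease from the orthant $C_0$ to the ray $C_N=[0,\infty)v$. Let $\Pi_i$ be the metric projection onto $C_i$. If $x\in C_i$ comes from $w$, then $|x|\ge\langle w,v\rangle\ge|w|/\sqrt d$ and $\dist(x,C_{i+1})\le|w|/N$. Hence
\[
|x|^2\ge|\Pi_{i+1}x|^2=|x|^2-\dist(x,C_{i+1})^2\ge(1-d/N^2)|x|^2.
\]
Since $\Pi_0x=x^+$, it follows that $\Pi_N\cdots\Pi_0x\to\Pi(x)$ as $N\to\infty$.

Consider the potentials $V=\frac12\sum_{l=i}^NM_l\dist(\cdot,C_l)^2$ with $M_l>0$. They are convex, and $-\nabla V(x)=\sum_lM_l(\Pi_lx-x)$ is Lipschitz. Their flows are $1$-Lipschitz and fix every point of $C_N$. So the distance from $T_t(x)$ to any point of $C_N$ is non-increasing in $t$. Convergence to a $1$-Lipschitz map with values in $C_N$ therefore needs to be checked at only countably many $(t,x)$, and we may use diagonal sequences.

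It suffices to show, by downward induction on $i$, that $\Pi_N\cdots\Pi_i$ is a limit of such flows. The case $i=N$ is clear. Let $V$ be built from $C_{i+1},\dots,C_N$, with flow $T$. Let $T^M$ be the flow for $V+\frac M2\dist(\cdot,C_i)^2$. The convex set $C_i$ is invariant under $T$, because $\Pi_lx\in C_i$ for $l>i$. Thus $T^M=T$ on $C_i$. Rescaling time shows that, for fixed $s>0$,
\[
T^M_{s/M}(x)\to\Pi_ix+\e^{-s}(x-\Pi_ix)\qquad\text{as }M\to\infty.
\]
Since $T^M$ is $1$-Lipschitz, we obtain $\limsup_M|T^M_t(x)-T_t(\Pi_ix)|\le\e^{-s}|x-\Pi_ix|$. Letting $s\to\infty$ gives $T^M_t(x)\to T_t(\Pi_ix)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T2}]
Put $\kappa:=\log\frac d{d-1}\in[1/d,2/d]$. Fix $\vartheta\in(0,1)$, let $\gamma=\vartheta\alpha/\kappa\le2d$, and define the bounded Lipschitz function
\[
F(x):=\exp\big\{-\tfrac\gamma4\log^2(1+|x|^2/d)\big\}.
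\]
Below, $C$ depends only on $\alpha$ and $\vartheta$.

Let $L^\eps$ be the sum of the jumps of $L$ of size greater than $\eps\in(0,1/2)$. Let $X^n$ and $X^{n,\eps}$ solve \eqref{SDE} with drift $-\nabla V_n$ and noises $L$ and $L^\eps$. By monotonicity and It\^o's formula,
\[
\mE|X^n_1-X^{n,\eps}_1|^2\le2d\,\eps^{2-\alpha}/(2-\alpha).
\]
For starting points on $[0,\infty)v$, Lemma \ref{fold} gives $X_1^{n,\eps}\to\xi_1$ almost surely. Here $\xi$ is constant between the jumps of $L^\eps$ and moves from $x$ to $\Pi(x+\Delta L^\eps)$ at a jump. Consequently, as $\eps\downarrow0$,
\begin{equation}\label{transfer}
\mE F(\xi_1(0))\le\e^{\cH_d(R)}\mE F(\xi_1(Rv))+o(1).
\end{equation}

With probability $\e^{-2d/\alpha}$ there is no jump of size $>1$ before time $1$. Given this event, $\mE|\xi_1(0)|^2\le2d/(2-\alpha)$, because $|\Pi(x)|\le|x|$ and the jumps are symmetric. By Markov's inequality,
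\begin{equation}\label{low}
\mE F(\xi_1(0))\ge\e^{-Cd}.
\end{equation}

Next let $x=(s,\dots,s)$ with $s\ge0$, and put $Q=1+s^2$. A jump $ue_j$ changes $Q$ to $Q'=Q+((s+u)_+^2-s^2)/d$. Therefore
\[
Q'/Q\ge\max\{1-1/d,\ 1+y\},\qquad y:=2su/(dQ).
\]
Put $k=\frac\gamma2\log Q\le d\log Q$. Since $\log^2Q'\ge\log^2Q+2\log Q\log(Q'/Q)$, we have
\[
\frac{F(\Pi(x+ue_j))}{F(x)}\le(Q'/Q)^{-k}\le(1-1/d)^{-k}=Q^{\vartheta\alpha/2}.
\]
If $|u|\le\sqrt Q/2$, then $|y|\le1/d$, and Taylor's formula bounds the same ratio by
\[
(1+y)^{-k}\le1-ky+8(1+\log Q)^2Q^{\vartheta\alpha/2-1}u^2.
\]
The term $ky$ is odd in $u$. Splitting the integral at $|u|=\sqrt Q/2$, we get
\[
\int_{|u|>\eps}\Big(\frac{F(\Pi(x+ue_j))}{F(x)}-1\Big)\frac{\dif u}{|u|^{1+\alpha}}\le C(1+\log Q)^2Q^{-(1-\vartheta)\alpha/2}\le C.
\]
Summing over $j$ shows that $\mE F(\xi_1(Rv))\le\e^{Cd}F(Rv)$, uniformly in $\eps$. With \eqref{transfer} and \eqref{low}, this gives
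\begin{equation}\label{LB}
\cH_d(R)\ge\frac{\vartheta\alpha}{4\kappa}\log^2(1+R^2/d)-Cd.
\end{equation}
Letting $R\to\infty$ and then $\vartheta\uparrow1$ proves $\liminf\cH_d(R)/\log^2R\ge\alpha/\kappa$.

Now put $s=R/\sqrt d$. With $\vartheta=1/2$, \eqref{LB} gives $\cH_d(R)\ge C^{-1}d\,\omega(s)$ for $s\ge s_0(\alpha)$. For smaller $s$ take $b=0$. The density $\pi_\alpha$ of $L^1_1$ is smooth and positive, and $(\log\pi_\alpha)'\le-c_1<0$ on some interval $[w,w+s_1]$. Comparing the product densities of $X_1(Rv)$ and $X_1(0)$ gives, for $s\le s_1$,
\[
\cH_d(R)\ge d\log\frac{\pi_\alpha(w)}{\pi_\alpha(w+s)}\ge c_1ds.
\]
Since $\cH_d$ is non-decreasing and $\omega(s)\le s$, the lower bound holds for all $s\le s_0$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The idea is that of a repetition code. One bit is stored in the fine digits of all the coordinates. A jump corrupts only one coordinate, and the drift repairs it by majority vote. Constants in this subsection may depend on $d,\alpha,\beta$.

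Let $U(x):=\sum_j\cos x_j$, and let $\zeta$ be a smooth odd function equal to $1$ on $[1,\infty)$. Define
\[
B_j(x):=-\zeta(U(x))\sin x_j,\qquad b_n(x):=n^{-\beta}B(nx).
\]
Translation by $\boldsymbol\pi:=(\pi,\dots,\pi)$ preserves $B$ and changes the sign of $U$.

\begin{lemma}\label{code}
Let $X^n$ solve \eqref{SDE} with drift $b_n$. As $n\to\infty$,
\[
\mP\big(U(nX^n_1(0))>1\big)\to1,\qquad\mP\big(U(nX^n_1(\boldsymbol\pi/n))<-1\big)\to1.
\]
\end{lemma}

\begin{proof}
By the symmetry just noted, it suffices to prove the first statement. The process $nX^n_{tn^{-\alpha}}(0)$ solves \eqref{SDE} with drift $MB$, where $M=n^{1-\alpha-\beta}$, and with a noise that has the law of $L$. Until $U$ first drops to $1$ or below, it agrees with the solution of
\[
\dif\xi^j_t=-M\sin\xi^j_t\,\dif t+\dif L^j_t,\qquad\xi_0=0.
\]
The coordinates of $\xi$ are independent and identically distributed. We show that $\mP(U(\xi_t)\le1\text{ for some }t\le n^\alpha)\to0$.

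Let $P^0_t$ be the semigroup of $L^1$. Let $\phi$ be smooth, even, $2\pi$-periodic and non-decreasing on $[0,\pi]$. The heat semigroup preserves these properties, by the maximum principle for the derivative on $(0,\pi)$. By subordination, so does $P^0_t$. Hence $-M\sin x\,\partial_xP^0_{t-s}\phi(x)\le0$, and $P_t^0\phi$ is minimal at $0$. It\^o's formula gives
\[
\mE\phi(\xi^1_t)\le P^0_t\phi(0)\le\frac1{2\pi}\int_{-\pi}^\pi P_t^0\phi=\frac1{2\pi}\int_{-\pi}^\pi\phi.
\]
Consequently $\mP(\dist(\xi^1_t,\pi+2\pi\mathbb Z)\le\delta)\le\delta/\pi$ for $\delta\in(0,1]$.

At distance greater than $\delta$ from $\pi+2\pi\mathbb Z$ we have $\sin^2x\ge\frac{\delta^2}4(1-\cos x)$. Put $m(t)=\mE(1-\cos\xi^1_t)$ and $c_\alpha=\int(1-\cos u)|u|^{-1-\alpha}\dif u$. Then $m(0)=0$ and
\[
m'(t)=c_\alpha\mE\cos\xi^1_t-M\,\mE\sin^2\xi^1_t\le c_\alpha-\tfrac14M\delta^2(m(t)-\delta).
\]
Taking $\delta=M^{-1/3}$ gives $m(t)\le CM^{-1/3}$. So $\mP(\cos\xi^1_t<1/2)\le CM^{-1/3}$ for all $t$. If $U(x)\le4$, then at least $(d-8)/3$ coordinates satisfy $\cos x_j<1/2$. By independence,
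\[
\mP(U(\xi_t)\le4)\le CM^{-(d-8)/9}.
\]

Let $G$ be smooth and non-increasing, with $G=1$ on $(-\infty,1]$ and $G=0$ on $[2,\infty)$. Apply the generator of $\xi$ to $G\circ U$. The drift part is $MG'(U)\sum_j\sin^2x_j\le0$. The jump part is bounded, and it vanishes where $U\ge4$, because one jump changes $U$ by at most $2$. Dynkin's formula now gives
\begin{align*}
\mP\big(U(\xi_t)\le1\text{ for some }t\le n^\alpha\big)&\le C\int_0^{n^\alpha}\mP(U(\xi_t)\le4)\dif t\\
&\le Cn^{\alpha-(1-\alpha-\beta)(d-8)/9}.
\end{align*}
This tends to $0$ by the assumption on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $n_k\uparrow\infty$ so fast that $\eps_k:=n_k^{-\beta}$ and $N_k:=n_k^{1-\beta}$ satisfy $\eps_{k+1}\le\eps_k\e^{-N_k}$. Choose disjoint balls $B(x_k,k+2)$. Let $\chi_k$ be smooth $2$-Lipschitz cutoffs with values in $[0,1]$, equal to $1$ on $B(x_k,k)$ and supported in $B(x_k,k+1)$. Define
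\[
b(x):=\sum_k\chi_k(x)\,b_{n_k}(x-x_k).
\]
This drift is smooth and bounded. The $k$th term is bounded by $C\eps_k$ and has Lipschitz constant at most $CN_k$. At most two terms contribute to $b(x)-b(y)$. Hence $|b(x)-b(y)|\le\rho(|x-y|)$, where
\[
\rho(r):=C\sup_k\min\{N_kr,\eps_k\}\le Cr^\beta.
\]
The function $\rho$ is continuous, bounded and non-decreasing. For $r\ge\eps_{k+1}/N_k$ we have $\rho(r)\le CN_kr$, so
\[
\int_{\eps_{k+1}/N_k}^{\eps_k/N_k}\frac{\dif r}{\rho(r)}\ge\frac1C.
\]
These intervals shrink to $0$, so $\rho$ is an Osgood modulus.

Put $y_k=x_k+\boldsymbol\pi/n_k$ and $A_k=\{x:U(n_k(x-x_k))<0\}$. Since $b$ is bounded, the solutions from $x_k$ and $y_k$ stay in $B(x_k,k)$ up to time $1$ with probability tending to $1$. Lemma \ref{code} therefore gives $P_11_{A_k}(x_k)\to0$ and $P_11_{A_k}(y_k)\to1$.

The functions $1_{A_k}$ rule out the Harnack inequality for every $p\ge1$. Finally, let $\delta_k=P_11_{A_k}(x_k)+1/k$ and $f_k=1+1_{A_k}/\delta_k$. Then $\log P_1f_k(x_k)\le\log2$, while $P_1\log f_k(y_k)\to\infty$. This rules out the log-Harnack inequality.
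\end{proof}

\end{document}
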